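\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prop-defn}[thm]{Proposition--Definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
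\newcommand{\fp}{\mathfrak p}
\newcommand{\map}{\rightarrow}

\title{Vertical semistable divisorial contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the divisorial contractions of semistable terminal Cohen--Macaulay 3-folds over a discrete valuation ring which contract a component of the special fibre. The characteristic is arbitrary and may be mixed, the fibre need not be normal, and the centre may be a point or a curve. In residue characteristic zero we describe such contractions in every dimension in terms of log contractions of the fibre. In each positive characteristic this description fails in high dimension.
\end{abstract}

\section{Introduction}

A family of varieties over a curve or a discrete valuation ring can be simplified by running the minimal model program relative to the base. When the fibres are reduced and mildly singular one speaks of the semistable program (\cite{KM}, Chapter~7). Its divisorial steps are of two kinds. Either the exceptional divisor dominates the base, and the step is already visible on the generic fibre, or it is a component of a fibre. We call contractions of the second kind vertical. If the generic fibre is minimal, as is usual in questions of moduli or of good reduction, then every divisorial step is vertical.

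Hacking \cite{H} classified the vertical contractions under four assumptions: the total space is a terminal 3-fold, the ground field is $\bC$, the centre is a point, and the fibre is normal there. Our first result, Theorem~\ref{main3}, removes the second and third assumptions and weakens the fourth to Serre's condition $S_2$. It lists all the contractions, as explicit weighted blowups, over any excellent discrete valuation ring with algebraically closed residue field. The residue characteristic $p$ may be $2$ or $3$ and may divide the index. The condition $S_2$ is automatic unless $p=2,3,5$ \cite{BK}, and for all $p$ it holds throughout the program which starts from a strictly semistable family \cite{TY}.

Our second result, Theorem~\ref{maind}, removes the assumption on the dimension. For $p=0$ it says that vertical contractions are exactly the weighted blowups obtained from a log contraction of the fibre and a deformation which does not lower the weights of its equations, subject to a regularity condition if the fibre is reducible. This is a reduction to one dimension less, not a list: every plt blowup of a normal fibre occurs after a base change (Remark~\ref{basechange}). For $p>0$ a contraction still has this form if the associated cone is normal. Without such a hypothesis the statement is false for every $p>0$, even for a smooth family (Example~\ref{counter}). Contractions which are not vertical are not treated here.

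Over $\bC$, contractions of 3-folds to points have been studied without reference to a fibration by Kawakita and others (see \cite{K1}, \cite{K2}, \cite{Pa}). For contractions to curves see \cite{Tz}, \cite{Du}, \cite{CCC}. The complex case of Theorem~\ref{main3} overlaps with that work. In positive and mixed characteristic, Kawamata established the semistable program for $p\ge5$ using a classification of the singularities \cite{Ka1}, \cite{Ka2}. Takamatsu and Yoshikawa \cite{TY} treated all $p$ by a method which avoids classification.

We follow the plan of \cite{H}: classify the contraction induced on the fibre, lift coordinates without lowering their weights, and prove the converse using connectedness. In \cite{H} the lifting comes from Kodaira vanishing. For $p>0$ we use instead the depth of the Rees algebra, regarded as a family with two parameters as in \cite{ABHX}. The use of finite covers in Lemma~\ref{covers} is adapted from work on the normality of plt centres \cite{MSTWW}. Lemma~\ref{pairing} is an algebraic form of an isotropy argument of Looijenga and Wahl \cite{LW}.

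\section{The Classification}

\begin{notn}
Our terminology for singularities of pairs is that of \cite{Ko1}. Let $R$ be an excellent discrete valuation ring with parameter $t$ and algebraically closed residue field $k$ of characteristic $p\ge0$, and let $T=\Spec R$. A \emph{germ} is a scheme $\cX=\Spec A$, where $A$ is an excellent normal local domain with a dualising complex, flat and local over $R$, with residue field $k$. Its closed point is $P$. A \emph{family} is a normal scheme which is projective and birational over a germ. The special fibres of $\cX,\cY,\cZ$ are written $X,Y,Z$.
\end{notn}

\begin{defn}
A family $\cZ$ is \emph{semistable} if $(\cZ,Z)$ is dlt. A \emph{vertical contraction} is a projective birational morphism $\pi\colon\cY\map\cX$ from a semistable family to a semistable germ, such that $-K_{\cY}$ is $\pi$-ample and the exceptional locus is a prime divisor $E\subset Y$.
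\end{defn}

We do not require $\rho(\cY/\cX)=1$; this holds whenever $\cX$ is $\bQ$-factorial.

Given functions $x_1,\ldots,x_N$ on $\cX$ and a vector $w_0$ of non-negative weights, we give $t$ weight $1$ and write $w=(w_0,1)$. Let $J_i$ be the ideal generated by the monomials in $x_1,\ldots,x_N,t$ of weight at least $i$. The \emph{weighted blowup} is $\Proj\bigoplus_{i\ge0}J_i$. The weight of a power series $\sum c_\alpha x^\alpha$ over $\hat R$ is $\min(\ord_tc_\alpha+w_0\cdot\alpha)$.

For $(a,n)=1$, grade $\hat R[[x,y,z]]$ or $k[[x,y,z]]$ by $\bZ/n$, with degrees $1,-1,a$. We call homogeneous elements semi-invariant and those of degree zero invariant. The spectrum of the ring of invariants is denoted by $\frac1n(1,-1,a)$. Weighted blowups of its subschemes are defined by the invariant monomials, with $w_0$ in the lattice $\Lambda=\bZ^3+\bZ\frac1n(1,-1,a)$.

\begin{thm}\label{main3}
Let $\pi\colon\cY\map\cX$ be a vertical contraction, where $\cX$ is terminal of dimension $3$ and $X$ is $S_2$. After completion at $P$ there is an isomorphism over $\hat R$
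$$\cX\cong(f+tg=0)\subset\tfrac1n(1,-1,a)$$
under which $\pi$ is the weighted blowup of $x,y,z,t$ with weights $w=(w_0,1)$. Here $g\in\hat R[[x,y,z]]$ is invariant, $w(tg)\ge w(f)$, and one of the following holds.
\begin{enumerate}
\item[$(T)$] $f=xy-z^{mn}$ with $m\ge1$, and $w_0$ is a primitive vector of $\Lambda$ with non-negative entries for which $f$ is homogeneous.
\item[$(NC)$] $f=xy$, $w_0=\frac1n(r_1,r_2,1)\in\Lambda$ with $r_1,r_2\ge0$, and the monomial $z^{r_1+r_2-n}$ occurs in $g$ with a unit coefficient.
\item[$(DE)$] $n=1$, and $f$ is a polynomial $f_0$ from the table below, plus at most one of the extra terms allowed for $p$. Here $l\ge2$.
\end{enumerate}
\begin{center}\small
\begin{tabular}{llll}
 & $f_0$ & $w_0$ & extra terms\\ \hline
$D_{2l}$ & $x^2+y^2z+yz^l$ & $(2l-1,2l-2,2)$ & $p=2$: $xyz^j$, $0<j<l$\\
$D_{2l+1}$ & $x^2+y^2z+xz^l$ & $(2l,2l-1,2)$ & $p=2$: $xyz^j$, $0<j<l$\\
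$E_6$ & $x^2+y^3+xz^2$ & $(6,4,3)$ & $p=2$: $xyz$;\ \ $p=3$: $y^2z^2$\\
$E_7$ & $x^2+y^3+yz^3$ & $(9,6,4)$ & $p=2$: $xy^2z,\ xz^3,\ xyz$\\
 & & & $p=3$: $y^2z^2$\\
$E_8$ & $x^2+y^3+z^5$ & $(15,10,6)$ & $p=2$: $xyz^3,\ xyz^2,\ xz^3,\ xyz$\\
 & & & $p=3$: $y^2z^3,\ y^2z^2$;\ \ $p=5$: $yz^4$
\end{tabular}
\end{center}
Conversely, take any such data for which $\cX$ is regular away from $P$. Then the weighted blowup $\cY\map\cX$ is a vertical contraction, and $\cX$ and $\cY$ are terminal.
\end{thm}

The centre is $P$ unless one of the weights is zero, in which case it is a regular curve.

To state the result in higher dimensions we need the corresponding notion for the fibre.

\begin{defn}\label{logdef}
Let $\cX$ be a semistable germ. A \emph{log contraction} of $X$ is a projective birational morphism $q\colon Y_1\map X$ with $q_*\cO_{Y_1}=\cO_X$, together with a reduced divisor $F\ne0$ on $Y_1$, such that:
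\begin{enumerate}
\item The divisor $-F$ is $\bQ$-Cartier and $q$-ample.
\item The pair $(Y_1,F)$ is semi log canonical.
\item At the generic point of each lc centre contained in $F$, we can write $Y_1=(y_1\cdots y_r=0)$ and $F=(z=0)|_{Y_1}$ in a regular local scheme with regular parameters $y_1,\ldots,y_r,z$.
\end{enumerate}
\end{defn}

If $X$ is normal this is a plt blowup, except that $F$ need not be exceptional.

For a vertical contraction $\pi$ we write $Y=Y_1+E$, $F=(Y_1\cap E)_{\rm red}$ and $q=\pi|_{Y_1}$. In this situation, or for any log contraction, let $I_i\subset\cO_X$ be the ideal of functions of order at least $i$ along every component of $F$. The \emph{cone} of $q$ is
$$C=\Spec\bigoplus_{i\ge0}I_i/I_{i+1}.$$
A \emph{presentation} of $q$ consists of the following data.
\begin{itemize}
\item Generators $x_1,\ldots,x_N$ of the maximal ideal of $\cO_X$, and weights $w_0\in\bZ_{\ge0}^N$, such that each $I_i$ is generated by the monomials of weight at least $i$.
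\item A standard basis $f_1,\ldots,f_e$ of the kernel of $k[[x]]\map\hat\cO_X$. This means that each $f$ in the kernel can be written as $\sum h_jf_j$ with $w(h_jf_j)\ge w(f)$.
\end{itemize}
Presentations exist when $\bigoplus I_i$ is finitely generated. We lift the non-zero coefficients of the $f_j$ to $R$ arbitrarily.

\begin{thm}\label{maind}
Let $\pi\colon\cY\map\cX$ be a vertical contraction of any dimension. Assume that $p=0$ or that $C$ is normal. Then $q$ is a log contraction. For any presentation of $q$, the $x_j$ lift to $A$ so that $\pi_*\cO_{\cY}(-iE)=J_i$ for all $i$. Thus $\pi$ is the weighted blowup with weights $(w_0,1)$. Moreover:
\begin{enumerate}
\item[(a)] $\hat A=\hat R[[x]]/(f_1+tg_1,\ldots,f_e+tg_e)$, where $w(tg_j)\ge w(f_j)$.
\item[(b)] $E=\Proj\bigoplus J_i/J_{i+1}$ is irreducible, and is regular at the generic point of each lc centre of $(Y_1,F)$ contained in $F$.
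\end{enumerate}
Conversely, let $\cX$ be a semistable germ with $p=0$ or $\dim\cX=3$. Take a log contraction $q$ of $X$, a presentation of $q$, and lifts of the $x_j$ satisfying (a) and (b). Then the weighted blowup is a vertical contraction inducing $q$, and $\cY$ is terminal if $\cX$ is. If $X$ is normal, (b) follows from (a).
\end{thm}

\section{Proof of the Classification}

We use the following known results. For $p=0$, resolution and the vanishing theorem are available for excellent schemes \cite{Mu}, so that (F2)--(F4) hold with their usual proofs. We write $V^\nu$ for the normalisation of $V$.
\begin{enumerate}
\item[(F1)] Let $\cZ$ be semistable. Then $(\cZ,Z)$ is snc at each point of $Z$ of codimension at most $2$ in $\cZ$. For a component $V$ of $Z$, the pair $(V^\nu,\Diff(Z-V))$ is lc, and the generic points of its lc centres map to the snc locus (\cite{Ko1}, 2.31 and 4.8).
\item[(F2)] Let $p=0$, and let $\Delta$ be a $\bQ$-Cartier Weil divisor on a semistable family $\cZ$. Then $\cO(\Delta)$ is Cohen--Macaulay. If $\Delta-K_{\cZ}$ is ample over the germ, then $H^1(\cZ,\cO(\Delta))=0$ (\cite{KM}, 5.25; \cite{BK}; \cite{Mu}).
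\item[(F3)] Let $p=0$ or $\dim\cZ=3$. Let $V$ be a prime divisor and $\Delta$ an effective $\bQ$-divisor not containing $V$, with $K_{\cZ}+V+\Delta$ $\bQ$-Cartier. If $(V^\nu,\Diff\Delta)$ is klt, then $(\cZ,V+\Delta)$ is plt near $V$ (\cite{Ko1}, 4.9; \cite{Ko2}, Corollary~10).
\item[(F4)] Let $V\map W$ be a projective contraction with $V$ normal, where $p=0$ or $\dim V=2$. If $\Theta\ge0$ and $-(K_V+\Theta)$ is relatively ample, then the non-klt locus of $(V,\Theta)$ has connected or empty intersection with each fibre (cf.\ \cite{KM}, 5.48; \cite{Ta}, Section~5).
\item[(F5)] Let $(B,\fm)$ be an excellent normal local domain of dimension $3$ and positive residue characteristic. Its absolute integral closure satisfies $H^2_\fm(B^+)=0$ (\cite{HH}; \cite{Bh}, Theorem~5.1).
\end{enumerate}
The other auxiliary results are proved at the end of the section.

\begin{prop-defn}\label{rees}
Let $\pi$ be a vertical contraction, and put $J_i=\pi_*\cO_{\cY}(-iE)$ for $i\in\bZ$. Define
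$$\cR=\bigoplus_{i\in\bZ}J_is^{-i},\qquad \cR_0=\bigoplus_{i\in\bZ}I_is^{-i},\qquad u=ts^{-1}.$$
Then $\cR$ is a finitely generated normal $A$-algebra containing $u$, and $\cR/u\cR\subset\cR_0$ is a finite extension. It becomes an equality on inverting $s$. It is also an equality at each homogeneous prime which corresponds to a point of $F$ where $(\cY,Y)$ is snc, and $\cR$ is regular at such a prime. All minimal primes of $(s,u)$ are of this kind.

We say $\pi$ is \emph{strict} if $\cR/u\cR=\cR_0$, that is, if $J_i\map I_i$ is surjective for all $i$.
\end{prop-defn}

\begin{proof}
By the negativity lemma $K_{\cY}=\pi^*K_{\cX}+dE$ with $d>0$. So $-E$ is $\bQ$-Cartier and ample, and $\cR$ is finitely generated and normal. Since $Y$ is reduced we have $\ord_Et=1$, and hence $J_i\cap tA=tJ_{i-1}$. This gives the inclusion. Both sides become $\cO_X[s^{\pm1}]$ on inverting $s$.

Let $\fp\supset(s,u)$ be a homogeneous prime. If $\fp$ contains all elements of positive degree, then it has height at least $3$, because $\pi(E)$ has codimension at least $2$. Otherwise $\fp$ corresponds to a point $\eta\in F$. If the pair is snc at $\eta$, then $\cR_\fp$ is a localisation of $\cO_{\cY,\eta}[v^{\pm1}]$, with $s$ and $u$ defining $E$ and $Y_1$, and the assertions at $\fp$ are clear. By (F1) this applies to the generic points of $F$. Thus the two rings agree at every height one prime of the reduced equidimensional ring $\cR/u\cR$. So $\cR_0$ lies in its normalisation, which is finite by excellence.
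\end{proof}

\begin{prop}\label{strict}
A vertical contraction is strict if $p=0$, or if the following holds:
\begin{enumerate}
\item[$(\dagger)$] $C$ is $S_2$, and each homogeneous prime of height one at which $C$ is singular corresponds to a point of $F$ where $(\cY,Y)$ is snc.
\end{enumerate}
\end{prop}

\begin{proof}
For $p=0$ we argue as in \cite{H}. For $i\ge1$ there is an exact sequence
$$0\map\cO_{\cY}(-(i-1)E)\stackrel{t}{\map}\cO_{\cY}(-iE)\map\cQ\map0,$$
where $\cQ$ is an ideal sheaf on $Y_1$. It is Cohen--Macaulay by (F2), so $\cO_{Y_1}/\cQ$ has no embedded points. Hence $\cQ$ consists of all functions of order at least $i$ along $F$. By (F2) again $H^1(\cO_{\cY}(-(i-1)E))=0$, and so $J_i\map I_i$ is onto.

Now let $p>0$ and assume $(\dagger)$. Suppose that the cokernel of $\cR\map\cR_0$ is non-zero, and let $\fp$ be a minimal prime of its support. Then $\fp$ is homogeneous and contains $(s,u)$. By \ref{rees} it has height at least $3$ and does not correspond to an snc point. Recall that $\cR_0/s\cR_0=\cO_C$.

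If $\fp$ has height at least $4$, then $(\cR_0)_\fp$ has depth at least $3$, because $C$ is $S_2$. Lemma~\ref{depth} then gives a contradiction. If $\fp$ has height $3$, then $C$ is regular at the points over $\fp$, so $(\cR_0)_\fp$ is regular of dimension $2$. By the minimality of $\fp$, it is the ring of functions on the punctured spectrum of $\cR_\fp/u\cR_\fp$. Now Lemma~\ref{covers}, with $L=B=\cR_\fp$, gives a contradiction.
\end{proof}

\begin{prop}\label{converse}
Let $\cX$ be a semistable germ with $p=0$ or $\dim\cX=3$, and let $q$ be a log contraction of $X$. Let $(J_i)$ be a finitely generated multiplicative filtration of $A$ by ideals, with $J_i=A$ for $i\le0$, such that
\begin{equation}\label{star}
J_i\cO_X=I_i\quad\mbox{and}\quad J_i\cap tA=tJ_{i-1}\quad\mbox{for all }i.\tag{$*$}
\end{equation}
Assume condition (b) of Theorem~\ref{maind}; it is automatic if $X$ is normal. Then $\cY=\Proj\bigoplus_{i\ge0}J_i\map\cX$ is a vertical contraction inducing $q$, and $\cY$ is terminal if $\cX$ is.
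\end{prop}

\begin{proof}
Form $\cR$ and $\cR_0$ as before. By (\ref{star}) we have $\cR/u\cR=\cR_0$, and $u$ is a non-zero-divisor on $\cR/s\cR$. The ring $\cR/(s,u)=\cO_C$ is reduced. So a homogeneous nilpotent of $\cR/s\cR$ is divisible by every power of $u$, and is therefore zero. Since $\cR/s\cR$ is reduced and $\cR[s^{-1}]$ is normal, $\cR$ and $\cY$ are normal.

The minimal primes of $s$ do not contain $u$. They therefore correspond to the components of $E=\Proj\cR/s\cR$, along each of which $t$ has order $1$, and $J_i=\pi_*\cO_{\cY}(-iE)$. Thus $-E$ is $\bQ$-Cartier and ample. The special fibre is the reduced divisor $E+Y_1$, because $Y_1=\Proj\bigoplus_{i\ge0}I_i$. The image of $E$ is $q(F)$, so $E$ is the exceptional locus. As $Y_1\sim-E$ is ample, each component of $E$ meets $Y_1$, and so contains a component of $F$.

Let $\eta$ be the generic point of an lc centre contained in $F$. Since $F$ is Cartier at $\eta$, the homogeneous localisation of $\cR_0$ at $\eta$ has a unit of degree one. This lifts to a unit in the homogeneous localisation of $\cR$, so $E$ and $Y_1$ are Cartier at $\eta$. In particular $E$ is regular at the generic points of $F$. If $X$ is normal then $(Y_1,F)$ is plt. The connected divisor $F$ is then normal, hence irreducible, and (b) follows.

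In general, (b) says that the Cartier divisor $E$ is regular at $\eta$, so $\cY$ is regular there. By Definition~\ref{logdef}(3), $E$ and the $r$ components of $Y_1$ meet in the reduced point $\eta$, which has codimension $r+1$. So $(\cY,Y)$ is snc at $\eta$.

Since $E$ is prime, $K_{\cY}=\pi^*K_{\cX}+dE$ is $\bQ$-Cartier. Here $d\ge0$ is the log discrepancy of $E$ for $(\cX,X)$. If $d=0$, the centre of $E$ would be a stratum of $X$ of codimension at least $2$ in $\cX$, generically in the snc locus, giving $\ord_Et\ge2$. So $d>0$ and $-K_{\cY}$ is ample.

The different on $Y_1^\nu$ is the sum of $F$ and the conductor. The pair $(\cY,Y)$ is snc at the generic point of each of its lc centres: we have just seen this for those inside $F$, and for the others it follows from (F1) for $\cX$. By Lemma~\ref{dlt}, $(\cY,Y)$ is dlt near $Y_1$.

Consequently, near the preimage $F'\subset E^\nu$ of $F$, the pair $(E^\nu,\Diff Y_1)$ is lc with non-klt locus $F'$. The divisor $F'$ is ample, so it meets every fibre of the Stein factorisation of $E^\nu\map\cX$. By (F4) the pair is klt away from $F'$. Now (F3) shows that $(\cY,Y)$ is plt along $E\setminus F$. Outside $E$ it agrees with $(\cX,X)$, so it is dlt everywhere. The statement on terminality follows from the last part of Lemma~\ref{dlt}.
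\end{proof}

\begin{proof}[Proof of Theorem~\ref{maind}]
The contraction is strict by Proposition~\ref{strict}. If $p=0$ then $X$ and $Y_1$ are Cohen--Macaulay by (F2). If $C$ is normal then so is $\cR_0=\cR/u\cR$, and hence so are $X$ and $Y_1$. A point of codimension one of $X$ lying in $\pi(E)$ is a regular point of $X$, by (F1) and the equality $\ord_Et=1$. So $q$ is an isomorphism over the points of codimension one, and $q_*\cO_{Y_1}=\cO_X$. The other conditions of Definition~\ref{logdef} follow from (F1), as does (b).

Write $J_i'=\pi_*\cO_{\cY}(-iE)$. By strictness we can lift each $x_j$ to $J'_{w(x_j)}$. Let $J_i\subset J_i'$ be the resulting monomial ideals. Both ideals map onto $I_i$, so
$$J_i'=J_i+(J_i'\cap tA)=J_i+tJ'_{i-1}.$$
By induction $J_i=J_i'$. The value of $f_j$ on the lifts lies in $J_{w(f_j)}\hat A\cap t\hat A=tJ_{w(f_j)-1}\hat A$. Thus there is a relation $f_j+tg_j=0$ with $w(tg_j)\ge w(f_j)$. By flatness these generate all the relations, which proves (a).

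For the converse it is enough to deduce (\ref{star}) from (a). Represent an element of $J_i\cap tA$ by a power series $h$ of weight at least $i$. Modulo $t$ we have $h=\sum h_jf_j$ with $w(h_jf_j)\ge i$. Then $h-\sum h_j(f_j+tg_j)=th'$ with $w(h')\ge i-1$, as required.
\end{proof}

\begin{rem}\label{basechange}
Let $p=0$, let $\cX$ be a semistable germ with $X$ normal, and let $q$ be any plt blowup of $X$. After the base change $t={t'}^{\,b}$ the germ is still semistable, by (F3). Condition (a) holds as soon as $b\ge\max w(f_j)$. So $q$ is then induced by a vertical contraction.
\end{rem}

We turn to 3-folds, beginning with the fibre.

\begin{thm}\label{surfaces}
Let $\pi$ be as in Theorem~\ref{main3}. After completion, $\pi$ is still a vertical contraction, and
$$X\cong(f=0)\subset\tfrac1n(1,-1,a),$$
where $n$, $f$ and a vector $w_0$ as in $(T)$, $(NC)$ or $(DE)$ have the following property. For a semi-invariant $h\in S=k[[x,y,z]]/(f)$, let $n\nu_0(h)$ be the least order of $h^n$ along a component of $F$. Then $\nu_0(h)$ is the greatest weight of a power series representing $h$.
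\end{thm}

\begin{proof}
By (F1) the surface $Y_1^\nu$, with boundary the sum of the conductor and the preimage of $F$, is plt except over the snc triple points of $Y$. Over such a point it is regular, and the conductor meets the preimage of $F$ transversally. In particular the preimage of $F$ is a regular curve. It contains all the closed points.

Now complete at $P$. Let $X_j$ be the components of $X^\nu$ and $V_j\map X_j$ those of $Y_1^\nu$. Let $D_j\subset X_j$ and $D_j'\subset V_j$ be the conductors, and let $F_j\subset V_j$ be the preimage of $F$. The curve $F_j$ is regular and connected, hence irreducible. Each singular point of $V_j$ is resolved by a chain of rational curves which meets $F_j$ transversally at one end (\cite{Ko1}, 3.35). Let $n_i$ be the determinants of these chains.

If $F_j$ is not exceptional, then $V_j=X_j$. In that case either $D_j=0$, or $X_j$ is regular and $D_j$ is a single branch transverse to $F_j$. If $F_j$ is exceptional, then $(K_{V_j}+D_j'+F_j)\cdot F_j<0$. Adjunction gives $F_j\cong\bP^1$ and
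$$\#(D_j'\cap F_j)+\sum(1-1/n_i)<2.$$
So in all cases $D_j$ has at most one branch. Since $X$ is $S_2$, its punctured spectrum is connected. Hence either $X$ is normal, or it consists of two components glued along $D_1\cong D_2$.

Each component of the completed $E$ contains a component of $F$. Also $E$ is regular at the generic points of $F$, and in the second case at the triple point where the two components of $F$ meet. So $E$ remains irreducible. The dlt condition is preserved by completion, since log resolutions exist \cite{CP}. Note that $\cX$, being terminal, is regular away from $P$.

Unless there are three singular points on $F_j$, the curves $D_j'$, $F_j$ and the exceptional curves of the minimal resolution of $V_j$ form a chain. Extend it by a transverse branch at each free end. By Lemma~\ref{toric}, $V_j\map X_j$ is then toric, with $D_j'$ and $F_j$ toric divisors. We distinguish three cases, and use the pairing of Lemma~\ref{pairing} in each.

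\emph{$X$ is normal and toric.} Write $X=\frac1\ell(1,b)$ with coordinates $v_1,v_2$, and let $bb'\equiv1\bmod\ell$. The two toric boundary curves have intersection number $1/\ell$ and self-pairings $b'/\ell$ and $b/\ell$. Hence $\langle K_X,K_X\rangle=(b+b'+2)/\ell$, and so $\ell\mid(b+1)^2$. This means that $\ell=mn^2$ and $b=mna-1$ with $(a,n)=1$. Put $x=v_1^{mn}$, $y=v_2^{mn}$ and $z=v_1v_2$. The lattice of toric valuations of $X$ becomes the set of vectors in $\Lambda$ for which $xy-z^{mn}$ is homogeneous. This is case $(T)$.

\emph{$X$ is not normal.} Write $X_j=\frac1{\ell_j}(b_j,1)$, with coordinates $(x,z)$ on $X_1$ and $(y,z)$ on $X_2$, so that $D_j$ is the $z$-axis. The differents on $D_1$ and $D_2$ agree, since both are computed from the residue of a generator of $\omega_{\cX}^{[r]}$. So $\ell_1=\ell_2=n$, say. By the last part of Lemma~\ref{toric} we may assume that the gluing identifies the two functions $z^n$. Then $X=(xy=0)\subset\frac1n(b_1,b_2,1)$.

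The divisor $-(K_{X_j}+D_j)$ is equivalent to $(z=0)$, whose self-pairing is $b_j'/n$, where $b_jb_j'\equiv1\bmod n$. Hence $b_1+b_2\equiv0\bmod n$, and the grading can be written as $(1,-1,a)$. Finally $V_j$ is regular at $D_j'\cap F_j$, so the primitive vector of $F_j$ has the form $\frac1n(r_j,1)$ with $r_j\equiv b_j\bmod n$. This is case $(NC)$.

In these two cases the description of $\nu_0$ follows by expanding $h$ in the monomials which are not divisible by $xy$.

\emph{$X$ is normal and $F$ passes through three singular points.} Then $(n_1,n_2,n_3)$ is $(2,2,\ell)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Put $\ell=6,12,30$ in the last three cases, so that always $\sum1/n_i-1=1/\ell$. On the minimal resolution of $Y_1^\nu$ the transform of $F$ has self-intersection less than $-\sum1/n_i<-1$. So this surface is also the minimal resolution of $X$.

Let $\Gamma$ be the sum of the exceptional curves, each weighted by its log discrepancy, and let $d>0$ be the log discrepancy of $F$. For an exceptional curve $G$, the number $\Gamma\cdot G$ is the valency of $G$ minus $2$. Solving these equations along the $i$th arm shows that its outer curve has log discrepancy $(d+c_i)/n_i$, where $c_i$ is the determinant of the arm with that curve removed. Thus
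$$\langle K_X,K_X\rangle\equiv-\Gamma^2=\sum\frac{d+c_i}{n_i}-d=\frac d\ell+\sum\frac{c_i}{n_i}\pmod\bZ.$$
In each case $\ell\sum c_i/n_i$ is an integer; for $(2,2,\ell)$ use $c_1=c_2=1$. So $d$ is an integer. On a minimal resolution all log discrepancies are at most $1$, and if one of them equals $1$ then all do. Therefore $X$ is a Du Val singularity of type $D$ or $E$, and $F$ is the fork of its graph.

By Artin's classification \cite{Ar}, $X$ has one of the equations in $(DE)$. The extra terms have weight greater than $w(f_0)$, and $f_0$ has an isolated singularity. So the weight filtration on $\cO_X$ has the normal graded ring $k[x,y,z]/(f_0)$, and is defined by a single divisor $G$. By adjunction $G$ has log discrepancy $w(xyz)-w(f)=1$, so it lies on the minimal resolution.

On the weighted blowup, $-1/G^2=w(x)w(y)w(z)/w(f)$. This is $r-2$ for $D_r$, and $6$, $12$, $30$ for $E_6$, $E_7$, $E_8$. It is also the diagonal entry at $G$ of the inverse Cartan matrix, and only the fork has this entry. So $G=F$.
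\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
We complete at $P$ and apply Theorem~\ref{surfaces}. The ring $\cO_C$ is the invariant part of the graded ring of $S$, which is the hypersurface defined by the initial form of $f$. So $C$ is Cohen--Macaulay, and it is normal in cases $(T)$ and $(DE)$. In case $(NC)$ its only singularity in codimension one is the $z$-axis, which corresponds to the triple point of $Y$. Thus $(\dagger)$ holds, and $\pi$ is strict. It follows that $\cR$ is regular at every homogeneous prime containing $(s,u)$, except possibly the maximal one.

\emph{The index one cover.} Suppose $n>1$, and write $S=\bigoplus S_j$ for the grading by $\bZ/n$. Each $S_j$ defines a line bundle on $U=X\setminus P$, whose module of sections is $S_j$. By adjunction in $\frac1n(1,-1,a)$, the sheaf $\omega_U$ is defined by $S_{-a}$. So some multiple $\Delta$ of $K_{\cX}$ restricts to $S_1$.

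Put $L_j=\cO_{\cX}(j\Delta)$. Then $L_j/tL_j=S_j$, by (F2) if $p=0$ and by Lemma~\ref{covers} if $p>0$. In particular the generator $1\in S_0$ lifts to a generator of $L_n$. We obtain a $\bZ/n$-graded algebra $\tilde A=\bigoplus_{j=0}^{n-1}L_j$, flat over $R$, with $\tilde A/t\tilde A=S$.

\emph{Lifting semi-invariants.} For $h\in L_j$ put $\nu(h)=\frac1n\ord_E(h^n)$. These values lie in a single coset $c+\bZ$. We claim that each $h\in S_j$ has a lift on which $\nu\ge\nu_0(h)$. Consider the $\cR$-modules
$$M=\bigoplus_{i\in c+\bZ}\{h\in L_j\mid\nu(h)\ge i\}s^{-i},\qquad
M_0=\bigoplus_{i\in c+\bZ}\{h\in S_j\mid\nu_0(h)\ge i\}s^{-i}.$$
The module $M$ is reflexive, and $M/uM\subset M_0$ with equality after inverting $s$.

Let $\eta$ be a generic point of $F$. Since $\cO_{\cY,\eta}$ is factorial, some rational section generates $L_j$ on $\Spec\cO_{\cY,\eta}\setminus E$. Its $n$th power is a unit times a power of the equation of $E$. Division by this section identifies $M$ and $M_0$ at $\eta$ with the same shift of $\cR$ and $\cR_0$. So $M/uM=M_0$ at the minimal primes of $(s,u)$, and $\nu_0$ takes values in $c+\bZ$ on $S_j$.

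It follows that $M_0/sM_0$ is the degree $j$ part of the graded ring of $S$. Hence $M_0$ is finite and Cohen--Macaulay of dimension $3$. At a homogeneous prime of height $3$ containing $(s,u)$, the module $M$ is free, so $M/uM$ has depth $2$ and equals $M_0$. At the maximal homogeneous prime, equality follows from Lemma~\ref{depth}. This proves the claim.

\emph{The equation.} Lift $x,y,z$ to semi-invariants of $\tilde A$ using the claim; if $n=1$, put $\tilde A=A$ and use strictness. The induction in the proof of Theorem~\ref{maind} applies to each $L_j$, with $i\in\frac1n\bZ$. It shows that the filtration of $\tilde A$ by $\nu$ is the monomial filtration. It also gives $\tilde A=\hat R[[x,y,z]]/(f+tg)$ with $g$ invariant and $w(tg)\ge w(f)$. Taking invariants, we see that $\pi$ is the weighted blowup.

In case $(NC)$ the triple point is the origin of the chart with coordinates
$$x'=x/z^{r_1},\quad y'=y/z^{r_2},\quad z'=z^n,\quad t'=t/z^n.$$
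There $\cY=(x'y'+t'g'=0)$, where $g'=g/z^{r_1+r_2-n}$, and $E=(z'=0)$. So $E$ is regular at this point exactly when $g'$ is a unit. This is the condition on $g$ stated in $(NC)$.

\emph{The converse.} The scheme $\cX$ is Cohen--Macaulay with at most an isolated singularity, so it is normal. By adjunction in $\frac1n(1,-1,a)$, the divisor $K_{\cX}$ is $\bQ$-Cartier. The components of $X^\nu$, with their conductors, are plt, being toric or Du Val. By Lemma~\ref{dlt}, $\cX$ is semistable and terminal.

The descriptions in the proof of Theorem~\ref{surfaces} show that the weighted blowup of $X$ is a log contraction. A single equation is a standard basis. So (\ref{star}) holds on $\hat R[[x,y,z]]/(f+tg)$, as in the proof of Theorem~\ref{maind}, and hence on the invariants. In case $(NC)$ the chart above shows that $E$ is regular at the point where the two components of $F$ meet. Each component of $E$ contains one of these, so (b) holds. Proposition~\ref{converse} now completes the proof.
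\end{proof}

\begin{lem}\label{depth}
Let $(B,\fm)$ be a normal local domain of dimension at least $3$ with a dualising complex. Let $M$ be a finite reflexive module and $0\ne u\in\fm$. Suppose that $M/uM\subset M_0$ has finite colength and that $M_0$ has positive depth. If the map $H^2_\fm(M)\map H^2_\fm(M_0)$ is zero, then $M/uM=M_0$.
\end{lem}

\begin{proof}
We have $H^2_\fm(M/uM)=H^2_\fm(M_0)$, so $u$ acts surjectively on $H^2_\fm(M)$. This module has finite length by local duality, because $M$ is $S_2$. Hence it is zero. As $H^1_\fm(M)=0$ too, we get $H^1_\fm(M/uM)=0$. But $M_0/(M/uM)$ injects into this last module.
\end{proof}

\begin{lem}\label{covers}
Let $B$ be as in (F5), with a dualising complex. Let $0\ne u\in\fm$, and let $U$ be the punctured spectrum of $B/uB$. Let $L=\cO(\Delta)$, where $\Delta$ is a $\bQ$-Cartier divisor which is Cartier along $U$. Suppose that one of the following holds, with $p>0$.
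\begin{enumerate}
\item $\Gamma(U,\cO)$ is a regular ring of characteristic $p$, or a complete toric surface singularity over $k$.
\item $\Spec\Gamma(U,\cO)=(xy=0)\subset\frac1n(1,-1,a)$ over $k$, and $L|_U$ is defined by the semi-invariants of some degree.
\end{enumerate}
Then $L/uL=\Gamma(U,L)$.
\end{lem}

\begin{proof}
By Lemma~\ref{depth} we must show that any $\alpha\in H^1(U,L)$ in the image of $H^2_\fm(L)$ is zero. Write $r\Delta=\dv\varphi$. By (F5) there is a finite normal extension $B'$ containing $\varphi^{1/r}$, such that multiplication by $\varphi^{1/r}$ maps $H^2_\fm(L)$ to zero in $H^2_\fm(B')$. This multiplication trivialises the pullback of $L|_U$.

For each component $U_j$ of $U$, choose a component $U_j'$ of its preimage. Then $\alpha$ vanishes on $U_j'$. The ring $\Gamma(U_j,\cO)$ is a direct summand of a regular ring of characteristic $p$, so it splits off from every finite extension \cite{Ho}. Hence $\alpha|_{U_j}=0$. This settles case (1), where the $U_j$ are disjoint.

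In case (2) the two components meet at the generic point $\xi$ of the $z$-axis. By the Mayer--Vietoris sequence, $\alpha$ is the coboundary of some $\beta\in L\otimes k(\xi)$. By going-down we may choose $U_1'$ and $U_2'$ through a common point $\xi'$ over $\xi$. Now $\alpha$ vanishes on the scheme obtained by gluing $U_1'$ and $U_2'$ at $\xi'$. So $\beta\varphi^{1/r}$ is the difference of the values at $\xi'$ of two regular functions, on $U_1'$ and $U_2'$ respectively.

These functions are integral over $B$. Thus $\beta^r\varphi$ has no pole at the origin of the $z$-axis. Regarding $\beta$ as a semi-invariant element of $k((z))$, we conclude that $\beta\in k[[z]]$. It therefore extends to a section of $L$ on $U_1$, and $\alpha=0$.
\end{proof}

On a complete normal surface germ, Mumford's intersection number induces a pairing $\langle\ ,\ \rangle$ on the class group with values in $\bQ/\bZ$. If $\Gamma_1$ and $\Gamma_2$ are the exceptional parts of the pullbacks of two divisors to a resolution, their pairing is $-\Gamma_1\cdot\Gamma_2$.

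\begin{lem}\label{pairing}
Let $\cX$ be a complete semistable Cohen--Macaulay germ of dimension $3$ which is regular away from $P$. Let $X_j$ be the components of $X^\nu$, with conductors $D_j$. Then $\sum_j\langle K_{X_j}+D_j,K_{X_j}+D_j\rangle=0$.
\end{lem}

\begin{proof}
Choose effective divisors $H_1,H_2\sim K_{\cX}$ with $H_1\cap H_2\cap X=\{P\}$, and write $rH_i=\dv\varphi_i$. Then $A/(\varphi_1,\varphi_2)$ is a finite free $\hat R$-module. At each of its generic points the $H_i$ are Cartier, so the length there is divisible by $r^2$. Hence so is the rank. On the other hand, the rank is the multiplicity of $(\varphi_1,\varphi_2)$ on $X$, which equals $r^2\sum_j(H_1|_{X_j}\cdot H_2|_{X_j})$. Finally $H_i|_{X_j}\sim K_{X_j}+D_j$.
\end{proof}

The next lemma is a form of the tautness of toric surface singularities (cf.\ \cite{LN}).

\begin{lem}\label{toric}
Let $\tilde W\map W$ be a resolution of a complete normal surface germ over $k$. Let $G_0,\ldots,G_{l+1}$ be an snc chain of curves, in which $G_1,\ldots,G_l\cong\bP^1$ are all the exceptional curves. Then $\tilde W\map W$ is the completion of a toric resolution with boundary $\sum G_i$. The monomials may be rescaled by any homomorphism from the character lattice to $\cO_W^\times$.
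\end{lem}

\begin{proof}
We may assume $l>0$. The singularity is rational, so a divisor of degree zero on $G_1,\ldots,G_l$ is principal \cite{Li}. Such divisors supported on the chain form a lattice $M$ of rank $2$, on which the coefficients of any two adjacent curves are coordinates. By negative definiteness, the coefficient functionals define a regular subdivision of a strictly convex cone.

Choose any homomorphism $\chi\colon M\map k(W)^\times$ with $\dv\chi(m)=m$. It defines a morphism from $\tilde W$ to the toric surface of this subdivision, under which the boundary curves pull back to the $G_i$. This morphism is an isomorphism from each exceptional curve to its image, since a function on $\bP^1$ with one simple zero and one simple pole is a coordinate. It is therefore an isomorphism on the formal neighbourhoods of the exceptional loci. The theorem on formal functions finishes the proof.
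\end{proof}

\begin{lem}\label{dlt}
Let $\cZ$ be a family with $Z$ reduced and $K_{\cZ}$ $\bQ$-Cartier, where $p=0$ or $\dim\cZ=3$. Let $V$ be a component of $Z$. Suppose that $(V^\nu,\Diff(Z-V))$ is lc, and that the generic points of its lc centres map to the snc locus of $(\cZ,Z)$. Then $(\cZ,Z)$ is dlt near $V$.

If $(\cZ,Z)$ is dlt and the generic fibre is terminal, then $\cZ$ is terminal.
\end{lem}

\begin{proof}
Work locally at a point of $V$. Let $\Sigma$ be the finite set consisting of the images of these generic points and the generic points of $Z$. Choose an effective Cartier divisor $H$ containing the non-snc locus, and an effective divisor $\Delta\sim Z-V$, both avoiding $\Sigma$. The latter exists because $Z-V$ is Cartier at $\Sigma$. Put
$$\Delta_\delta=(1-\delta)(Z-V)+\delta\Delta+\epsilon H.$$
Passing from $Z-V$ to $\Delta_\delta$ raises the discrepancy of each lc place over $V^\nu$. On a log resolution we see that, for a fixed small $\epsilon>0$ and all small $\delta>0$, the pair $(V^\nu,\Diff\Delta_\delta)$ is klt. Apply (F3) and let $\delta$ tend to $0$. We find that $(\cZ,Z+\epsilon H)$ is lc. So no lc centre of $(\cZ,Z)$ lies in the non-snc locus.

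For the last part, let $G$ be an exceptional divisor with centre in $Z$. If the centre meets the snc locus, then $\cZ$ is regular at its generic point and $a(G,\cZ)>0$. Otherwise $a(G,\cZ)=a(G,\cZ,Z)+\ord_Gt>0$.
\end{proof}

\section{Examples}

\begin{ex}
Let $R=W(k)$ with $p=2$, and consider
$$\cX=(xy-z^2+2^c=0)\subset\tfrac12(1,1,1),\qquad c\ge1.$$
The index one cover is inseparable on the special fibre. The weights $w_0=\frac12(1,1,1)$ give a contraction to $P$ for every $c$. For $c\ge2$ the weights $w_0=(2,0,1)$ give a contraction onto the curve $(x=z=0)\subset X$.
\end{ex}

\begin{ex}
Let $\cX=(xy+t(z^c+t^c)=0)$, where $c\ge1$ is invertible in $k$. Each of the $c+2$ vectors $w_0=(r_1,r_2,1)$ with $r_1+r_2=c+1$ gives a contraction of type $(NC)$. For the two with $r_1r_2=0$ the centre is a curve crossing the double curve of $X$. For the others it is $P$.
\end{ex}

\begin{ex}
In dimension $4$ one may need more coordinates than the embedding dimension. Let $p=0$, and present the germ of $\bA^3$ as $X=(v=xy-z^2)$, with weights $(1,1,1,m)$ on $x,y,z,v$, where $m\ge3$ (cf.\ \cite{Ku}). In the charts where $x$, $y$ or $z$ is non-zero, $Y_1$ and $F$ are smooth. The remaining chart is
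$$(s^{m-2}=xy-z^2)\subset\tfrac1m(1,1,1,-1),\qquad F=(s=0),$$
which is plt. By Theorem~\ref{maind}, the weights $(1,1,1,m,1)$ define a terminal divisorial contraction to a smooth point of the 4-fold $X\times T$. Its graded ring $k[x,y,z,v,t]/(xy-z^2)$ is singular. So it is not a weighted blowup in any system of four coordinates.
\end{ex}

\begin{ex}\label{counter}
For each $p>0$ we construct a vertical contraction which is not strict, with $\cY$ terminal and $\cX$ of dimension $2p+5$ and smooth over $T$. The conclusion of Theorem~\ref{maind} implies strictness, so it fails for this contraction. Inseparable quotients of a similar kind are used in \cite{Po} to produce other pathologies.

Let $m=p+2$, and let $V$ be the affine space over $k$ with coordinates $\lambda$, $x_1,\ldots,x_m$, $y_1,\ldots,y_m$. Put $v=\lambda^p$ and $z_j=x_j+\lambda y_j$. Let $\cX$ be the germ at the origin of the affine space with coordinates $v,y_j,z_j$, and let $t=y_1$. Localise $V$ at the origin as well. Then $V\map\cX$ is purely inseparable of degree $p$.

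Let $\tilde V\map V$ be the blowup with weight $1$ on $\lambda$ and the $y_j$, and weight $3$ on the $x_j$. Define $\cY$ on the same topological space by $\cO_{\cY}=\cO_{\tilde V}\cap k(\cX)$. Then $\cY$ is normal, and projective and birational over $\cX$. Its exceptional locus is a prime divisor $E$ with $-E$ $\bQ$-Cartier and ample, and $\ord_E$ is the restriction of the weight.

Write $\psi_{ij}=x_jy_i-x_iy_j=z_jy_i-z_iy_j$. The chart $y_2\ne0$ of $\tilde V$ is an affine space with coordinates
$$y_2,\qquad y_j/y_2\ \ (j\ne2),\qquad z_2/y_2^2,\qquad\psi_{2j}/y_2^4\ \ (j\ne2),\qquad x_2/y_2^3.$$
All but the last lie in $k(\cX)$. Replacing the last by its $p$th power gives coordinates on the corresponding chart of $\cY$. In this chart $t=y_2\cdot(y_1/y_2)$, so $(\cY,Y)$ is snc there.

Let $\theta_i$ be the wedge product of the logarithmic differentials of $x_i^p$, $z_i$, $y_1,\ldots,y_m$ and the $\psi_{ij}$ with $j\ne i$. Since $x_i^p=z_i^p-vy_i^p$, the standard volume form on $\cX$ equals $\pm\varphi_i\theta_i$, where
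$$\varphi_i=\frac{x_i^p}{y_i^p}\,z_i\,\prod_jy_j\,\prod_{j\ne i}\frac{\psi_{ij}}{y_i}.$$
The form $\theta_i$ has at most a simple pole along any divisor $G$ over $\cX$. So the log discrepancy of $G$ over $\cX$ is at least $\ord_G\varphi_i$. For $G=E$ and $i=2$ the chart shows that equality holds. Thus $E$ has log discrepancy $2p+4m-1$, and $-K_{\cY}$ is ample.

Now let $G$ have centre in $E$, and let $e$ be its multiplicity in the pullback of $E$. Extend $\ord_G$ to $k(V)$. Write $\ord_Gy_j=e+\eta_j$, so that $\eta_j\ge0$, and choose $i$ with $\eta_i$ least. Then $x_i$ and $\psi_{ij}/y_i$ have order at least $3e$, and $z_i$ has order at least $2e$. Hence
$$\ord_G\varphi_i\ge(2p+4m-1)e+\sum_j\eta_j-p\eta_i.$$
To pass from $\cX$ to $(\cY,Y)$ we subtract $(2p+4m-2)e$ and $\ord_Gt=e+\eta_1$. So the log discrepancy of $G$ for $(\cY,Y)$ is at least
$$\sum_{j\ge2}\eta_j-p\eta_i\ge\eta_2.$$
If $\eta_2=0$, the centre of $G$ meets the snc chart. Therefore $(\cY,Y)$ is dlt, and $\cY$ is terminal by the argument at the end of Lemma~\ref{dlt}.

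On $Y_1$ we have $z_1=y_2^3\cdot(\psi_{21}/y_2^4)$, so $z_1\in I_3$. Any lift of $z_1$ has the form
$$z_1+th=x_1+y_1(\lambda+h),\qquad h\in A.$$
The functions $v$ and $z_j$ have weight at least $2$, so $h$ cannot cancel the term $\lambda$. Thus every lift has order at most $2$ along $E$, and $J_3\map I_3$ is not surjective.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ABHX} J. Alper, H. Blum, D. Halpern-Leistner and C. Xu, Reductivity of the automorphism group of K-polystable Fano varieties, Invent. Math. 222 (2020).
\bibitem{Ar} M. Artin, Coverings of the rational double points in characteristic $p$, in Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 11--22.
\bibitem{BK} F. Bernasconi and J. Koll\'ar, Vanishing theorems for threefolds in characteristic $p>5$, Int. Math. Res. Not. (2023), arXiv:2012.08343.
\bibitem{Bh} B. Bhatt, Cohen--Macaulayness of absolute integral closures, arXiv:2008.08070.
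\bibitem{CCC} H.-K. Chen, J.-J. Chen and J. A. Chen, On the divisorial contractions to curves of threefolds, arXiv:2411.16146.
\bibitem{CP} V. Cossart and O. Piltant, Resolution of singularities of arithmetical threefolds, J. Algebra 529 (2019).
\bibitem{Du} T. Ducat, Divisorial extractions from singular curves in smooth 3-folds, I, arXiv:1403.7614.
\bibitem{H} P. Hacking, Semistable divisorial contractions, math.AG/0208049.
\bibitem{Ho} M. Hochster, Contracted ideals from integral extensions of regular rings, Nagoya Math. J. 51 (1973).
\bibitem{HH} M. Hochster and C. Huneke, Infinite integral extensions and big Cohen--Macaulay algebras, Ann. of Math. 135 (1992).
\bibitem{K1} M. Kawakita, General elephants of three-fold divisorial contractions, J. Amer. Math. Soc. 16 (2003).
\bibitem{K2} M. Kawakita, Three-fold divisorial contractions to singularities of higher indices, Duke Math. J. 130 (2005).
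\bibitem{Ka1} Y. Kawamata, Semistable minimal models of threefolds in positive or mixed characteristic, J. Algebraic Geom. 3 (1994).
\bibitem{Ka2} Y. Kawamata, Index 1 covers of log terminal surface singularities, J. Algebraic Geom. 8 (1999).
\bibitem{Ko1} J. Koll\'ar, Singularities of the minimal model program, C.U.P., 2013.
\bibitem{Ko2} J. Koll\'ar, Relative MMP without $\bQ$-factoriality, Electron. Res. Arch. 29 (2021), arXiv:2012.05327.
\bibitem{KM} J. Koll\'ar and S. Mori, Birational geometry of algebraic varieties, C.U.P., 1998.
\bibitem{Ku} S. Kudryavtsev, Blow-ups of three-dimensional toric singularities, preprint.
\bibitem{LN} Y. Lee and N. Nakayama, Simply connected surfaces of general type in positive characteristic via deformation theory, Proc. London Math. Soc. 106 (2013).
\bibitem{Li} J. Lipman, Rational singularities, with applications to algebraic surfaces and unique factorization, Publ. Math. IH\'ES 36 (1969).
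\bibitem{LW} E. Looijenga and J. Wahl, Quadratic functions and smoothing surface singularities, Topology 25 (1986).
\bibitem{MSTWW} L. Ma, K. Schwede, K. Tucker, J. Waldron and J. Witaszek, An analogue of adjoint ideals and PLT singularities in mixed characteristic, J. Algebraic Geom. 31 (2022).
\bibitem{Mu} T. Murayama, Relative vanishing theorems for $\bQ$-schemes, arXiv:2101.10397.
\bibitem{Pa} E. Paemurru, Counting divisorial contractions with centre a $cA_n$-singularity, arXiv:2204.08045.
\bibitem{Po} Q. Posva, Pathological MMP singularities as $\alpha_p$-quotients, arXiv:2501.01179.
\bibitem{TY} T. Takamatsu and S. Yoshikawa, Minimal model program for semi-stable threefolds in mixed characteristic, J. Algebraic Geom. 32 (2023), arXiv:2012.07324.
\bibitem{Ta} H. Tanaka, Minimal model program for excellent surfaces, Ann. Inst. Fourier 68 (2018), 345--376.
\bibitem{Tz} N. Tziolas, Terminal 3-fold divisorial contractions of a surface to a curve I, Compositio Math. 139 (2003), 239--261.

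\end{thebibliography}
\end{document}
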